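\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}

\begin{document}
\title{Light Spanners that Pay Full Stretch Only Once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every weighted graph on $n$ vertices is known to have a $(2k-1)(1+\eps)$-spanner with $O(n^{1+1/k})$ edges, whose weight is $O(n^{1/k}/\eps)$ times that of a minimum spanning tree. We show that, within the same size and weight, this stretch has to be paid on only one edge of a shortest path.

Specifically, the spanner can be chosen so that in addition $d_H(u,v)\le(2k-1)(1+\eps)\cdot W+O(\log k)\cdot d_G(u,v)$ for all $u,v$, where $W$ is the largest edge weight on a shortest $u$--$v$ path. In particular, linear size and constant lightness suffice for $d_H(u,v)\le O(\log n)\cdot W+O(\log\log n)\cdot d_G(u,v)$.
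\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n$ vertices and positive edge weights $w$, and let $d_G$ denote distance in $G$. A spanning subgraph $H$ is a \emph{spanner of stretch $s$} if $d_H\le s\cdot d_G$. Its \emph{size} is its number of edges, and its \emph{lightness} is $w(H)/w(MST(G))$.

The greedy algorithm of \cite{ADDJS93} achieves stretch $2k-1$ with size $O(n^{1+1/k})$. Lightness took much longer to understand. For stretch $(2k-1)(1+\eps)$, the bound $O_\eps(kn^{1/k})$ of \cite{CDNS92} was lowered to $O_\eps(kn^{1/k}/\log k)$ by Elkin, Neiman and Solomon \cite{ENS15}, and to $O_\eps(n^{1/k})$ by Chechik and Wulff-Nilsen \cite{CW18}. The best known bound is $O(n^{1/k}/\eps)$, due to Le and Solomon \cite{LS23}, with a second proof by Bodwin \cite{Bod25}. Under Erd\H{o}s' girth conjecture the factor $n^{1/k}$ is necessary, and so is some dependence on $\eps$ \cite{BF24}.

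These lower bounds concern the two ends of a single edge, whereas the upper bounds charge the factor $2k-1$ to every edge of a path. For the greedy spanner this charge is real. Take a long path of unit edges, and give each edge a private detour of length $2k-1$ made of lighter edges. The greedy algorithm then discards the entire path.

We construct spanners that are as sparse and as light as those of \cite{LS23,Bod25}, and that charge the factor $2k-1$ to the heaviest edge alone. For a path $P$, let $w(P)$ be its length and $W(P)$ the largest weight of its edges.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$ and every $0<\eps\le1$, the graph $G$ has a $(2k-1)(1+\eps)$-spanner $H$ with $O(n^{1+1/k})$ edges and lightness $O(n^{1/k}/\eps)$, such that the ends $u,v$ of every path $P$ in $G$ satisfy
\[
d_H(u,v)\le(2k-1)(1+\eps)\cdot W(P)+O(\log k)\cdot w(P)~.
\]
All hidden constants are absolute.
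\end{theorem}

Thus a pair whose shortest path is $r$ times longer than its heaviest edge has stretch $O(k/r+\log k)$. Once $r\ge k/\log k$, this is exponentially smaller than the stretch in \cite{ENS15,CW18,LS23,Bod25}. Taking $k=\lceil\log n\rceil$ gives $O(n)$ edges, lightness $O(1)$, and
\[
d_H(u,v)\le O(\log n)\cdot W(P)+O(\log\log n)\cdot w(P)~.
\]
The gain is asymptotic in $k$, and for a path that is a single edge our bound is the known one. Section~\ref{sec:limits} discusses which parts of the theorem are tight.

\subsection{Proof Overview}

Our starting point is the construction of Chechik and Lifshitz \cite{CL26} for unweighted graphs. It works from large radii to small ones: it links the centers of large balls to each other, and removes the vertices served in this way. Three obstacles arise when the result must also be light.

First, there are many weight scales, and we cannot pay the weight of an MST for each. We therefore work in each scale only with a set of \emph{terminals}, and show that one MST pays for the terminals of all scales together. The potential used for this is in the spirit of the cluster credits of \cite{CW18,LS23}.

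Second, connecting all vertices to the centers at each radius would be too heavy. We connect only a very sparse set of \emph{hubs}, and make sure that an edge far from the hubs already has stretch $O(\log k)$.

Third, the coefficient $2k$ calls for finely spaced scales, and a location might pay for $n^{1/k}$ edges in each of them. We show that the payments of a location over nearby scales form a convergent series, and that in the following scales its hubs take over.

\subsection{Related Work}

For unweighted graphs, spanners with $d_H\le\alpha d_G+\beta$ and $\beta=O(k)$ were given with $\alpha=k$ in \cite{BKMP10}, with $\alpha$ an arbitrarily small power of $k$ in \cite{BP20}, and with $\alpha=O(\log k)$ in \cite{CL26}. The last work also connects pairs at distance $d$ by paths of length $2k+O(d\log d)$. For weighted graphs, \cite{EGN22} obtained constant $\alpha$ with additive term $k^{O(1)}W(P)$. Tzalik \cite{Tza26} obtained $\alpha=k$ with an additive term of $k-1$ times the largest weight in $G$; see also \cite{PT26}. None of these results bounds the lightness in weighted graphs.

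Gitlitz, Neiman and Spence \cite{GNS24} constructed light spanners with $\alpha=1+\eps$. Their additive term is $O(k/\eps)^k\cdot W(P)$ and their lightness is $\tilde O(n^{1/k}/\eps)$, so their result is incomparable to ours.

\section{Preliminaries}

Fix a minimum spanning tree $Z$ of $G$, and let $L=w(Z)$. We write $\log$ for $\log_2$. The following is the known tradeoff.

\begin{lemma}[\cite{ADDJS93,LS23,Bod25}]\label{lem:greedy}
For every integer $k\ge1$ and $0<\eps\le1$, the greedy $(2k-1)(1+\eps)$-spanner has $O(n^{1+1/k})$ edges and lightness $O(n^{1/k}/\eps)$.
\end{lemma}

We also use a truncated form of ball growing \cite{Awe85,PS89}.

\begin{lemma}\label{lem:ball}
Let $K$ be an unweighted graph on $N$ vertices, let $\Delta\ge1$, and let $s\ge1$ be an integer. There are a subgraph $K'$ with at most $(\Delta+1)N$ edges and a set $Y$ of at most $N/\Delta^s$ vertices with the following properties. Each vertex of $Y$ has at least $\Delta^s$ vertices within distance $s$ in $K$. For each edge of $K$, either its ends are within distance $2s$ of each other in $K'$, or both are within distance $s+1$ of $Y$ in $K'$.
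\end{lemma}
\begin{proof}
While vertices remain, pick one, say $z$, and let $B_r$ be its ball of radius $r$ in the remaining graph. If $|B_{r+1}|\le\Delta|B_r|$ for some $0\le r<s$, add a BFS tree of $B_{r+1}$ to $K'$ and delete $B_r$. Otherwise $|B_s|\ge\Delta^s$; add a BFS tree of $B_s$, delete $B_s$, and put $z$ in $Y$. At the end, each vertex that has an edge of $K$ into a ball of the second kind adds one such edge. The bounds follow by charging to deleted vertices. The claim about an edge follows by considering the first step that deletes one of its ends.
\end{proof}

\subsection{Missing Spanners}

Following \cite{KP22}, call a set $S$ of edges \emph{$(\sigma,\beta)$-missing} if any two vertices at finite distance $d$ are joined by a path of length at most $\sigma d$ with at most $\beta$ edges outside $S$. Elkin and Shabat \cite{ES23} proved that for every integer $k\ge3$, every weighted graph on $n$ vertices has an $(O(1),k^{O(1)})$-missing set of size $O(n^{1+1/k}+n\log k)$. We need to remove the term $n\log k$. To do so we iterate a sampling step similar to that of \cite{BS07}.

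\begin{lemma}\label{lem:missing}
For every real $k\ge2$, the graph $G$ has a $(\sigma,\beta)$-missing set of size $O(n^{1+1/k})$, with $\sigma=O(1)$ and $1\le\beta\le k^{O(1)}$.
\end{lemma}
\begin{proof}
Let $G_1=G$. Given $G_m$ on $n_m$ vertices, put each vertex in a set $A$ independently with probability $p=1/(12m^2)$. Each vertex outside $A$ scans its edges by non-decreasing weight and puts them in $S_m$, up to and including the first edge into $A$, if there is one. It contributes at most $1/p$ edges in expectation. By Markov's inequality we can fix an outcome with $|A|\le n_m/(4m^2)$ and $|S_m|\le36m^2n_m$. The graph $G_{m+1}$ has vertex set $A$. Its edge $\{x,y\}$ represents, and has the length of, a shortest $x$--$y$ walk in $G_m$ with at most $2m^2$ edges outside $S_m$, if such a walk exists.

Take a path in $G_m$, and group its edges outside $S_m$ into consecutive blocks of $m^2$. In each full block choose the lightest edge $e$ and an end $u$ of $e$. Either $u\in A$, or an edge of $S_m$ of weight at most $w(e)$ leads from $u$ to $A$; in that case insert a round trip along it. The length grows by a factor of at most $1+2/m^2$. The visits to $A$ cut the resulting walk into parts with at most $2m^2$ edges outside $S_m$ each. Hence a $(\sigma',\beta')$-missing set $S'$ of $G_{m+1}$ yields a
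\[
\big((1+2/m^2)\sigma',\ 2m^2(\beta'+2)\big)\text{-missing set of $G_m$, of size at most }|S_m|+2m^2|S'|~,
\]
consisting of $S_m$ and the walks represented by $S'$.

Let $b_m=\prod_{l<m}2l^2$, so that $b_mn_m\le2^{1-m}n$. Apply \cite{ES23}, with parameter $\lceil k\rceil+1$, to the components of $G_M$, where $M=\lceil\log\log k\rceil+1$. The set obtained for $G$ has size at most
\[
\sum_{m<M}36m^2b_mn_m+b_Mn_M\cdot O(n^{1/k}+\log k)=O(n^{1+1/k})~.
\]
Finally, $\prod_m(1+2/m^2)$ converges, and $\beta\le3^Mb_Mk^{O(1)}=k^{O(1)}$.
\end{proof}

\section{Proof of Main Result}

The main technical theorem treats paths that are not much longer than a given bound on their edge weights.

\begin{theorem}\label{thm:tech}
For all real $k\ge2$ and $1\le q\le k$, there is a subgraph $H$ with $O(n^{1+1/k})$ edges and lightness $O(n^{1/k}\ln(100n^{1/k}))$ with the following property. For every $W>0$, the ends $u,v$ of every path $P$ with $W(P)\le W$ and $w(P)\le qW$ satisfy
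\[
d_H(u,v)\le(2k+O(q\log k))\cdot W~.
\]
\end{theorem}

We first deduce Theorem~\ref{thm:main} from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that for every real $k\ge2$, writing $x=n^{1/k}$, there is a subgraph with $O(nx)$ edges and lightness $O(x\ln(100x))$ in which the ends of every path $P$ satisfy
\begin{equation}\label{eq:free}
d_H(u,v)\le2k\cdot W(P)+O(\log k)\cdot w(P)~.
\end{equation}
Let $\delta_0=1/\ln(100x)$. For each $\delta=2^s\delta_0\le1$, where $s=0,1,\dots$, apply Theorem~\ref{thm:tech} with parameters $(1+\delta)k$ and $q_\delta=\max\{1,\delta k/\log k\}$, and take the union. Since $x^{1/(1+\delta)}\le x^{1-\delta/2}\le10x\exp(-2^{s-1})$, the union has the required size and lightness.

Let $r=w(P)/W(P)$. If $r\le q_\delta$ for some $\delta$, take the least such $\delta$. Either $\delta=\delta_0$ or $\delta k<2r\log k$, so
\[
d_H(u,v)\le(2k+O(\delta k+\log k))W(P)\le2k(1+C\delta_0)W(P)+O(\log k)w(P)
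\]
for an absolute constant $C$. Otherwise let $q\ge k/(2\log k)$ be the largest $q_\delta$, and cut $P$ into $O(r/q)$ subpaths of length at most $qW(P)$. The ends of each are at distance $O(k)W(P)$ in $H$, so $d_H(u,v)=O(\log k)w(P)$.

To remove the factor $1+C\delta_0$, run the construction with $k'=k/(1+C\delta_0)$. This does not increase $\delta_0$, and it multiplies $x$ by at most $e^C$. (If $k'<2$ then $k=O(1)$, and Lemma~\ref{lem:greedy} suffices.) The claim follows.

Now apply the claim with $(1+\eps)k$ in place of $k$. For $y=n^{1/((1+\eps)k)}$ we have $y\ln(100y)\le y(100y)^\eps/\eps\le100n^{1/k}/\eps$. Replacing $2k(1+\eps)$ by $(2k-1)(1+\eps)$ changes the bound by at most $2w(P)$, which the last term of \eqref{eq:free} absorbs. Finally, add the spanner of Lemma~\ref{lem:greedy}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tech}}

\paragraph{Overview:} We choose terminals in each scale, and then hubs among the terminals. Next we describe a peeling procedure, and apply it to both hubs and terminals. The peeled vertices are served by long paths between hubs. The remaining ones have small balls, so we can afford short detours for them.

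\paragraph{Parameters:} Take $S,\sigma,\beta$ from Lemma~\ref{lem:missing}, and set
\[
D=100n^{1/k},\qquad\eta=1/\ln D<1/4,\qquad g=\lceil\log(10^4/\eta)\rceil,\qquad\ell=g+8+\lceil\log(k\beta)\rceil~.
\]
Let $J=\lceil\log(C_1q)\rceil$ and $t=\lceil C_2\log k\rceil$. Here $C_1$ is a large absolute constant, and $C_2$ is large in terms of $C_1$; in particular $t\ge\max\{J,10^4\}$.

We include in $H$ the spanner of Lemma~\ref{lem:greedy} with parameters $\lceil k\rceil$ and $\eps=1$. It has stretch $O(k)$, so we are done if $t>k$. Assume from now on that $t\le k$. We write $\Pi$ for any factor bounded by $(kD)^{O(1)}$ with an exponent independent of $C_2$. Since $kD\le D^{2\log k}$, we can choose $C_2$ so that each such factor below is at most $D^{t/8}$.

A \emph{link} is a single edge of $G$, or a path contained in $S$. Its \emph{scale} is the integer $i$ for which its length lies in $(2^{i-1},2^i]$. To \emph{buy} a path is to add it to $H$. The \emph{cost} of doing so is $1/n$ for each new edge outside $S$, plus the added weight divided by $L$. Thus a link of scale $i$ costs at most
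\[
c_i=1/n+2^i/L~.
\]
The set $S$ may be heavy, and is not itself added to $H$. As $|S|=O(nD)$, purchases of total cost $O(D)$ contribute $O(nD)$ edges and lightness $O(D)$.

\paragraph{Terminals:} The next lemma lets one MST pay for all the scales.

\begin{lemma}\label{lem:term}
There are sets $X_i\subseteq V$ and a subgraph $H_0$, consisting of $Z$ and at most $|X_i|$ links of each scale $i$, such that:
\begin{enumerate}
\item[(a)] If the ends $u,v$ of a link of scale $i$ satisfy $d_{H_0}(u,v)>100\cdot2^i$, then there are distinct $x,y\in X_i$, called the \emph{terminals} of the link, with $d_{H_0}(u,x),d_{H_0}(v,y)\le\eta2^i$.
\item[(b)] If subsets $X_i'\subseteq X_i$ satisfy $d_{H_0}(X_h',X_i')>100\cdot2^i$ whenever $i-g<h<i$, then $\sum_i|X_i'|=O(n)$ and $\sum_i2^i|X_i'|=O(L/\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide the scales into windows of $g$ consecutive integers. We treat the even windows and the odd windows in two independent runs. Each run starts from $F=Z$ and processes its windows in increasing order. The graph $H_0$ is the union of the two final graphs.

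Consider one window, and let $d^-$ and $d^+$ be the metrics of $F$ before and after it. Note that $d^-\ge d^+\ge d_{H_0}$. For each scale $i$ in the window, choose a maximal subset of $V$ with pairwise $d^-$-distances greater than $\eta2^i$, and let $\pi(u)$ be its point nearest to $u$. Start with $X_i=\emptyset$ and scan the links of scale $i$. If the ends of a link satisfy $d^-(u,v)>100\cdot2^i$, and $\pi(u),\pi(v)$ are not both in $X_i$, add the link to $F$ and put both points in $X_i$. This gives (a) and the bound on the number of links. Moreover, each $x\in X_i$ has a \emph{mate} $x'$ with
\begin{equation}\label{eq:mate}
d^-(x,x')>99\cdot2^i\qquad\text{and}\qquad d^+(x,x')\le2\cdot2^i~.
\end{equation}

For (b), let $X'$ be the (disjoint) union of the sets $X_i'$ in this window, and write $W_x=2^i$ for $x\in X_i'$. Distinct $x,y\in X'$ satisfy $d^-(x,y)>\eta\max\{W_x,W_y\}$. Let $W_{\min}$ and $W_{\max}$ be the extreme values of $2^i$ in the window, and put $r=\eta W_{\min}/10$. The corresponding value for the next window of the run is $r'=4^gr\ge2000W_{\max}$.

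\smallskip\noindent\emph{The first sum.} Let $\nu$ be the largest size of a subset of $V$ with pairwise $d^-$-distances greater than $r$. Define $\nu'$ in the same way from $d^+$ and $r'$, and let $N'$ attain it. Let $X''$ consist of the points of $X'$ within $d^-$-distance $r$ of $N'$. The set $N'\cup(X'\setminus X'')$ shows that $\nu\ge\nu'+|X'\setminus X''|$. Distinct points of $X''$ are close to distinct points of $N'$. So by \eqref{eq:mate}, their mates are at $d^-$-distance greater than $r$ from each other and from $N'$, and $\nu\ge\nu'+|X''|$. Hence $|X'|\le2(\nu-\nu')$, which telescopes to at most $2n$ over the run.

\smallskip\noindent\emph{The second sum.} For the analysis, subdivide $Z$ into edges no longer than the first value of $r$. An \emph{$r$-skeleton} is a family of nonempty vertex sets, called \emph{nodes}, such that each node has diameter at most $r$, the intersection graph of the nodes is connected, and each vertex of $V$ is within distance $r$ of some node. The \emph{mass} of a family of nodes is the sum of their diameters. Let $\Phi$ be the least mass of an $r$-skeleton for $d^-$, and $\Phi'$ the least mass of an $r'$-skeleton for $d^+$. At the start of the run, the edges of $Z$ show that $\Phi\le L$. It is therefore enough to prove
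\begin{equation}\label{eq:drop}
\frac{\eta}{10}\sum_{x\in X'}W_x\le403(\Phi-\Phi')~.
\end{equation}

Take a skeleton attaining $\Phi$ and a rooted spanning tree of its intersection graph. For $v\in V$, let $z(v)$ be a node within distance $r$ of $v$. The $d^-$-diameter of a path of nodes is at most its mass. We may replace disjoint groups of nodes by their unions, and the result is an $r'$-skeleton provided each union has $d^+$-diameter at most $r'$.

In each $X_i'$ choose a maximal subset with pairwise $d^+$-distances greater than $100\cdot2^i$, and let $C$ be the union of these subsets. Distinct $x,y\in C$ satisfy $d^+(x,y)>100\max\{W_x,W_y\}$.

For each $x\in X'$, the tree path from $z(x)$ to $z(x')$ has a prefix of mass between $\eta W_x/10$ and $\eta W_x/5$. This prefix lies within $d^-$-distance $0.3\eta W_x$ of $x$, so the prefixes are disjoint. Assign each $x$ to a point of $C$ of the same scale within $d^+$-distance $100W_x$, and merge the prefixes assigned to the same point. This gives
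\begin{equation}\label{eq:dense}
\Phi-\Phi'\ge\frac{\eta}{10}\sum_{x\in X'}W_x-201\sum_{x\in C}W_x~.
\end{equation}

Call a node \emph{high} if some downward path starting at it has mass at least $10W_{\max}$, and \emph{low} otherwise. If the root is low, then a single vertex forms an $r'$-skeleton, so $\Phi'=0$ and the disjoint prefixes prove \eqref{eq:drop}. Assume the root is high. The \emph{stem} of $v$ consists of the low nodes on the path from $z(v)$ to the root; its mass is less than $10W_{\max}$. Let $C'$ be the set of $x\in C$ for which the stem of $x$ or of $x'$ has mass at least $W_x$.

Deleting all low nodes leaves an $r'$-skeleton. Each $x\in C'$ has low nodes of mass at least $W_x$ lying within $d^+$-distance $4W_x$, and these are disjoint for different $x$. Thus $\Phi-\Phi'\ge\sum_{x\in C'}W_x$.

Now return to the original skeleton, and let $x\in C\setminus C'$. Consider the first high nodes on the paths from $z(x)$ and from $z(x')$ to the root. From each of them take a downward path of mass in $[10W_x,10W_x+r]$. From the parent of one of them take an upward path of mass in the same range. This is possible, since otherwise going through the root would give $d^-(x,x')\le24W_x$, contrary to \eqref{eq:mate}. Each of the three paths lies within $d^-$-distance $12W_x$ of $x$ or of $x'$. By \eqref{eq:mate} they are disjoint, and their union has $d^+$-diameter at most $26W_x$. Merging them saves at least $4W_x$. The union lies within $d^+$-distance $14W_x$ of $x$, so the groups of different $x$ are disjoint. Thus $\Phi-\Phi'\ge\sum_{x\in C\setminus C'}W_x$.

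The last two bounds give $\sum_{x\in C}W_x\le2(\Phi-\Phi')$. Together with \eqref{eq:dense}, this proves \eqref{eq:drop}.
\end{proof}

Applying (b) to each residue class of scales modulo $g$, we obtain
\begin{equation}\label{eq:crude}
\sum_ic_i|X_i|=O(g/\eta)=O(\ln^2D)~.
\end{equation}

\paragraph{Hubs:} Buy $H_0$. Let $K_i$ be the graph on $X_i$ that joins the two terminals of each link of scale $i$ that has terminals. Each edge of $K_i$ represents the shortest link that gives rise to it. We refer to the length of that link as the length of the edge, and buying the edge means buying the link. The ends of a bought edge of length $a$ are at distance at most $a+2\eta2^i\le2\cdot2^i$ in $H$.

Apply Lemma~\ref{lem:ball} to $K_i$, viewed as unweighted, with $\Delta=\sqrt D$ and $s=t$. Buy the resulting subgraph $K_i'$. The resulting set $Y_i$ is the set of \emph{hubs} of scale $i$, and $|Y_i|\le D^{-t/2}|X_i|$. We use two labels for a terminal $x\in X_i$:
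\begin{itemize}
\item It is \emph{anchored} if it is within $t+1$ edges of $Y_i$ in $K_i'$. Its distance to $Y_i$ in $H$ is then at most $3t2^i$.
\item It is \emph{stale} if it is within $H_0$-distance $100\cdot2^i$ of an anchored terminal of some scale $h$ with $i-g<h\le i-8$.
\end{itemize}
Each terminal with a stale neighbor in $K_i$ buys one edge to such a neighbor. Let $H_1$ be the graph bought so far.

Let $X_i^*$ be the set of terminals of scale $i$ that are anchored and not stale. Lemma~\ref{lem:term}(b) applies to these sets in each residue class modulo $8$, so
\begin{equation}\label{eq:sharp}
\sum_i|X_i^*|=O(n)\qquad\text{and}\qquad\sum_i2^i|X_i^*|=O(L/\eta)~.
\end{equation}
Let $\hat Y_i=\bigcup_{|h-i|\le\ell}Y_h$. Since $c_i\le2^\ell c_h$ for these $h$, and $2^\ell\le\Pi$, the bound \eqref{eq:crude} gives
\begin{equation}\label{eq:hubs}
\sum_ic_i|\hat Y_i|\le\Pi\cdot D^{-t/2}~.
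\end{equation}

\paragraph{Peeling:} Let $\rho_i$ be the shortest path metric of $G$ after adding $\eta2^i/\beta$ to the weight of every edge outside $S\cup H_1$. Then $d_G\le\rho_h\le\rho_i\le d_{H_1}$ for $h\le i$. Define
\[
\lambda_j=1536(2^j+t),\qquad\tau_0=k/2^J+3t,\qquad\tau_{j+1}=2\tau_j+4\lambda_j~.
\]
As $J\le t$, for all $j\le J$ we have
\begin{equation}\label{eq:tau}
\tau_j/2^j=\tau_0+\sum_{l<j}2\lambda_l/2^l=k/2^J+O(t)~,
\end{equation}
with a constant independent of $C_1$ and $C_2$. In particular $\tau_J\le\Pi$. A path of $\rho_i$-length at most $\tau_J2^i$ has at most $\tau_J\beta/\eta$ edges outside $S\cup H_1$, so it costs at most $\Pi c_i$.

\begin{lemma}\label{lem:peel}
Let $i$ be a scale, $\mu\in[2^{i-1},2^i]$, and $U\subseteq V$. At a cost of at most $\Pi c_i(D^{-2t}|U|+|\hat Y_i|)$, one can buy paths and choose a set $U^\circ\subseteq U$ so that:
\begin{enumerate}
\item[(a)] Each $z\in U\setminus U^\circ$ has a \emph{level} $0\le j<J$ such that any two hubs of $\hat Y_i$ within $\rho_i$-distance $\lambda_j\mu$ of $z$ are at distance at most $2\tau_{j+1}\mu$ in $H$.
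\item[(b)] Let $K$ be a graph on a subset of $U^\circ$ whose adjacent vertices are at $\rho_i$-distance at most $a$, where $0<a\le t\mu$. Then $K$ has a subgraph with at most $2D^{a/\mu}|V(K)|$ edges, in which the ends of each edge of $K$ are joined by a path of at most $2\tau_0\mu/a$ edges.
\end{enumerate}
\end{lemma}

We say that the vertices of $U\setminus U^\circ$ are \emph{peeled} at scale $i$ with \emph{unit} $\mu$. The top-down order in the proof, and the linking of centers, follow \cite{CL26}.

\begin{proof}
Distances in this proof are in $\rho_i$. Let $N_j=D^{2^{j-J}k+2t}$. Then $N_0=D^{\tau_0-t}$, $N_{j+1}=N_j^2D^{-2t}$, and $N_J>n$. Put $U_J=U$. For $j=J-1,\dots,0$, give level $j$ to each point of $U_{j+1}$ that has at least $N_j$ points of $U_{j+1}$ within distance $\tau_j\mu$, and let $U_j$ consist of the other points. Let $U^\circ=U_0$. For each $j\le J$,
\begin{equation}\label{eq:small}
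\text{every point of $U_j$ has fewer than $N_j$ points of $U_j$ within distance $\tau_j\mu$.}
\end{equation}

For $j<J$, form $A_j$ by sampling each point of $U_{j+1}$ independently with probability $p=\ln(4n)/N_j$. Note that $\ln(4n)\le k\ln D\le\Pi$, so $p\le1$. With probability at least $3/4$, every point of level $j$ is within distance $\tau_j\mu$ of $A_j$. By \eqref{eq:small}, the expected number of pairs in $A_j$ at distance at most $\tau_{j+1}\mu$ is at most $|U|N_{j+1}p^2\le\Pi D^{-2t}|U|$. Fix an outcome in which the first event holds and the number of pairs is at most twice this bound.

Buy a shortest path for each such pair. Also, for each hub of $\hat Y_i$ within distance $(\tau_j+\lambda_j)\mu$ of $A_j$, buy a shortest path to its nearest point of $A_j$. Summing over $j$ gives the stated cost.

For (a), both hubs are within distance $(\tau_j+\lambda_j)\mu$ of $A_j$. Their nearest points are at distance at most $(2\tau_j+4\lambda_j)\mu=\tau_{j+1}\mu$ from each other. So the hubs are joined by at most three bought paths, of total length at most $2\tau_{j+1}\mu$.

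For (b), apply Lemma~\ref{lem:ball} with $\Delta=D^{a/\mu}$ and $s=\lfloor\tau_0\mu/a\rfloor\ge1$. We have $\Delta^s\ge D^{\tau_0-t}=N_0$, so \eqref{eq:small} forces $Y=\emptyset$.
\end{proof}

\paragraph{Completing the Construction:} We make two uses of Lemma~\ref{lem:peel} in each scale $i$.

\smallskip\noindent\emph{Hub detours.} Apply the lemma to $U=\hat Y_i$ with $\mu=2^{i-1}$. Apply part (b) to the graph that joins all pairs of $U^\circ$ at $\rho_i$-distance at most $a=t\mu/8$. For each of the at most $2D^{t/8}|\hat Y_i|$ selected edges, buy a $\rho_i$-shortest path. Any two points of $U^\circ$ at $\rho_i$-distance at most $t2^i/16$ are now at distance at most $2\tau_0\mu$ in $H$.

\smallskip\noindent\emph{Terminal detours.} Let $\mu_b=(1+\eta)^b2^{i-1}$ and $M=\lfloor\log_{1+\eta}2\rfloor\le1/\eta$. Starting from $X_i^*$, apply the lemma with units $\mu_0,\dots,\mu_M$ in turn, each time to the set left by the previous application. For $x\in X_i^*$, let $\theta(x)$ be the index of the unit with which $x$ is peeled, or $M+1$ if it is never peeled. Let $f(x)$ be the minimum of $\theta$ over $x$ and its neighbors in $K_i[X_i^*]$.

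For an edge $e=\{x,y\}$ of $K_i[X_i^*]$, put $\theta(e)=\min\{\theta(x),\theta(y)\}$, and let $\alpha(e)$ be the index for which its length lies in $[\mu_{\alpha(e)},\mu_{\alpha(e)+1})$. Call $e$ \emph{exempt} if $\min\{f(x),f(y)\}\le\alpha(e)$. Otherwise,
\begin{equation}\label{eq:between}
\alpha(e)<f(x)\le\theta(e)\qquad\text{and}\qquad\alpha(e)<f(y)\le\theta(e)~.
\end{equation}

\begin{proposition}\label{prop:detour}
By buying $O(D|X_i^*|)$ edges of $K_i$, we can bring the ends of every non-exempt edge to distance at most $2\tau_02^i$ in $H$.
\end{proposition}
\begin{proof}
Group the non-exempt edges by the values $\theta=\theta(e)$ and $m=\theta(e)-\alpha(e)\in[1,M+1]$. All ends of the edges in a group survived the application with unit $\mu_{\theta-1}$. The ends of each such edge are at $\rho_i$-distance at most
\[
\mu_{\theta-m+1}+3\eta2^i\le a:=(1+7\eta)\mu_{\theta-m}~,
\]
and the same bound holds in $H$ if the edge is bought. Apply Lemma~\ref{lem:peel}(b) to each group, without isolated vertices, and buy the selected edges. This gives the distance bound.

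As $(m-1)\eta\le1$, we have
\[
a/\mu_{\theta-1}=(1+7\eta)(1+\eta)^{1-m}\le1+7\eta-(m-1)\eta/2~.
\]
Since $\eta\ln D=1$, a group buys $O(D\exp(-m/2))$ edges per vertex. By \eqref{eq:between}, a vertex $x$ can occur in the group $(\theta,m)$ only if $f(x)\le\theta<f(x)+m$. So it occurs in at most $m$ groups for each $m$. The total number of edges is $O(D|X_i^*|)\sum_mm\exp(-m/2)=O(D|X_i^*|)$.
\end{proof}

Buying these edges in every scale completes the construction of $H$.

\begin{proposition}\label{prop:cost}
The graph $H$ has $O(nD)$ edges and lightness $O(D\ln D)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:greedy} and \eqref{eq:crude}, the cost of $H_1$ is $O(D)+O(\sqrt D\ln^2D)=O(D)$. Each scale has $M+2\le\Pi$ applications of Lemma~\ref{lem:peel}. By \eqref{eq:crude} and \eqref{eq:hubs}, these applications and the hub detours cost at most $\Pi\cdot(D^{-2t}+D^{t/8}D^{-t/2})=O(1)$ in total. By \eqref{eq:sharp}, the terminal detours add $O(nD)$ edges outside $S$ and weight $O(DL/\eta)$.
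\end{proof}

\paragraph{Stretch:} Fix $P$ and $W$ as in Theorem~\ref{thm:tech}, and let $\Lambda=2^i$ satisfy $\Lambda/2<W\le\Lambda$. Cut $P$ greedily into maximal subpaths, each of which has length at most $W/\sigma$ or is a single edge. Two consecutive subpaths have total length greater than $W/\sigma$, so there are $q'\le2\sigma q+1$ of them. Replace each subpath of length at most $W/\sigma$ by the path given by Lemma~\ref{lem:missing}.

We obtain a $u$--$v$ walk made of $q'$ \emph{pieces}. Each piece has length at most $W$ and at most $\beta$ edges outside $S$. So it has $\rho_i$-length at most $2\Lambda$, and it splits into at most $2\beta+1$ links.

Call such a link \emph{hard} if its scale exceeds $i-\ell$, it has terminals, and both terminals are anchored. A link of scale at most $i-\ell$ has a detour of length $O(\Lambda/\beta)$ in the initial $O(k)$-spanner. Any other link that is not hard has stretch $O(t)$, by Lemmas~\ref{lem:term}(a) and~\ref{lem:ball}. Hence
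\begin{equation}\label{eq:easy}
\text{in each piece, the links that are not hard have detours of total length $O(t\Lambda)$.}
\end{equation}

We cover the hard links of each piece by disjoint subpaths, called \emph{steps}. Each hard link of scale greater than $i-8$ is a step by itself; there are at most $256$ of them. In each part of the piece that remains after removing these, the subpath from the first hard link to the last, if any, is one step. So a piece has at most $513$ steps. Each end of a step is within $H_1$-distance $4t\Lambda$ of a hub whose scale lies in $[i-\ell,i]$.

\begin{proposition}\label{prop:step}
Every step satisfies one of the following.
\begin{enumerate}
\item[(i)] Its ends are at distance at most $(2\tau_0+t)\Lambda$ in $H$.
\item[(ii)] It has a \emph{level} $j<J$ such that $d_H(p,p')\le2\tau_{j+1}W+8t\Lambda$ for any two ends $p,p'$ of steps lying at most $2^j$ pieces away from it.
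\end{enumerate}
\end{proposition}
\begin{proof}
Call $z$ a \emph{witness} for the step if $z$ is peeled at some scale $h\in(i-8,i]$ with a unit $\mu\le W$, and is within $\rho_h$-distance $t\Lambda$ of an end of the step. We first show that a witness of level $j$ implies (ii). The hubs of $p$ and $p'$ belong to $\hat Y_h$. As $\mu\ge\Lambda/256$, their $\rho_h$-distance from $z$ is at most
\[
t\Lambda+2(2^j+1)\Lambda+4t\Lambda\le6(2^j+t)\Lambda\le\lambda_j\mu~.
\]
So Lemma~\ref{lem:peel}(a) gives (ii). It remains to show that every step has a witness or satisfies (i).

Suppose the step is a link of scale $h>i-8$ with both terminals in $X_h^*$, and let $e$ be the corresponding edge of $K_h$. If $e$ is not exempt, Proposition~\ref{prop:detour} gives (i). If it is exempt, then an end of $e$, or a neighbor of an end, is peeled with a unit of at most $\mu_{\alpha(e)}\le W$. This vertex is a witness.

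In every other case, we claim that both ends of the step are within $H_1$-distance $t\Lambda/40$ of $\hat Y_i$. If the step begins and ends with hard links of scale at most $i-8$, the distance is at most $4t\Lambda/256$. Otherwise the step is a link of scale greater than $i-8$ with a stale terminal, and the other terminal has bought an edge to a stale terminal. The distance is then at most $(\eta+2+100+3t/256)\Lambda\le t\Lambda/40$, and the hub reached has scale greater than $i-8-g\ge i-\ell$. This proves the claim.

Let $y,y'\in\hat Y_i$ be hubs given by the claim for the two ends. If either was peeled when constructing the hub detours of scale $i$, it is a witness, with unit $\Lambda/2<W$. Otherwise, since $\rho_i(y,y')\le2\Lambda+t\Lambda/20\le t\Lambda/16$, the hub detours give (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
The size and lightness are bounded in Proposition~\ref{prop:cost}. For the stretch, suppose first that some step satisfies (ii) with $2^j\ge q'$. Apply (ii) to the start of the first step of the walk and the end of the last step. By \eqref{eq:tau} and \eqref{eq:easy},
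\[
d_H(u,v)\le2\tau_JW+O(q't\Lambda)=2kW+O(qt)W~.
\]

Otherwise, traverse the walk from $u$. Use \eqref{eq:easy} outside the steps, and (i) for the steps that satisfy it. On reaching any other step, say of level $j$ in piece number $b$, jump by (ii) to the end of the last step in pieces $b,\dots,b+2^j$. The next jump starts after piece $b+2^j$, and every jump has $2^j<q'$. So the values $2^j$ sum to at most $2q'$ over all jumps. By \eqref{eq:tau}, the total length is
\[
O(q')\cdot(k/2^J+t)\cdot W~,
\]
with a constant independent of $C_1$ and $C_2$. As $q'=O(q)$ and $2^J\ge C_1q$, this is at most $kW+O(qt)W$ when $C_1$ is large enough. In both cases the theorem follows from $t=O(\log k)$.
\end{proof}

\section{Limits of the Tradeoff}\label{sec:limits}

The lightness can be brought arbitrarily close to $1$, using the rescaling of Bartal, Filtser and Neiman \cite{BFN19}.

\begin{corollary}
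For $n\ge4$ and $0<\delta\le1$, there is a subgraph $H$ with $O(n)$ edges and lightness $1+O(\delta)$, in which the ends of every path $P$ satisfy
\[
d_H(u,v)\le O(\delta^{-1}\log n)\cdot W(P)+O(\delta^{-1}\log\log n)\cdot w(P)~.
\]
\end{corollary}
\begin{proof}
Multiply the weights in $Z$ by $\delta$, and apply Theorem~\ref{thm:main} with $k=\lceil\log n\rceil$ and $\eps=1$. The selected edges outside $Z$ weigh $O(\delta L)$. The rescaling does not increase $w(P)$ or $W(P)$, and undoing it increases distances by a factor of at most $1/\delta$.
\end{proof}

For fixed $k$, the girth conjecture provides unweighted graphs of girth at least $2k$ with $\Omega(n^{1+1/(k-1)})$ edges. For large $n$, a subgraph with $O(n^{1+1/k})$ edges must omit an edge, whose ends are then at distance at least $2k-1$. So, under the conjecture, the coefficient of $W(P)$ in \eqref{eq:free} is optimal up to an additive $O(\log k)$. The conjecture also makes the size in Theorem~\ref{thm:main} optimal, and the lightness optimal for fixed $\eps$.

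We prove no lower bound for the factor $\log k$, and we match the factor $1/\eps$ of \cite{LS23,Bod25} without improving it. In the form \eqref{eq:free}, which has no $\eps$, our lightness is $O(n^{1/k}(1+(\log n)/k))$. This leaves the following question.

\begin{question}
Does every weighted graph have, for every $k\ge2$, a subgraph of lightness $O(n^{1/k})$ that satisfies \eqref{eq:free}?
\end{question}

\end{document}
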